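# Integrable Potentials for Coset Models and Twisted Toda Theory

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We find all gauge invariant potentials for which the gauged Wess-Zumino-Witten model of a diagonal coset $(K_{k_1}\times K_{k_2})/K_{k_1+k_2}$ has a classical local conserved charge of higher spin. For $K=SU(2)$ there are three. Two are the equal-level deformations of Park and Shin. The third is the $\Phi_{(2,1)}$-deformation at level ratio $3:1$, which has an octonionic Lax pair and exactly one charge at each spin $1,5,7,11,\dots$. For any compact coset $G/H$ with an $H\times H$ invariant potential, we prove that one nondegenerate higher charge forces the model to be a non-abelian Toda theory. The real potentials with such a charge give the symmetric space and homogeneous sine-Gordon theories, two further infinite series, and two exceptional models.

---

Zamolodchikov's integrable perturbations of conformal field theories [1] have classical counterparts in gauged Wess-Zumino-Witten (WZW) models with a potential. Park and Shin [2] found Lax pairs for two such deformations of the coset $(SU(2)_N\times SU(2)_N)/SU(2)_{2N}$, which they associated with $\Phi_{(2,1)}$ and $\Phi_{(3,1)}$. The potentials are the doublet and triplet characters of $g_2^{-1}g_1$. Both models belong to the symmetric space sine-Gordon theories [3], a class of the non-abelian Toda equations of Leznov and Saveliev [4]. Hollowood, Miramontes and Park [5] obtained their analogues for $Sp(n)$ and $SO(n)$, again at equal levels. Fernández-Pousa, Gallas, Hollowood and Miramontes [6] then concluded that the symmetric space and homogeneous sine-Gordon theories exhaust the non-abelian affine Toda theories with a positive kinetic term and a real potential. At unequal levels there is an integrable deformation by parafermion bilinears [7], which is not a potential.

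These works construct integrable models. The converse problem, to find what a conservation law demands of the interaction, has been studied for a single scalar field [8], for exponential interactions [9], and by computer algebra for low order symmetries of some three-field and vector systems [10].

In this Letter we solve the converse problem for gauged WZW models, with no bound on the spin and without assuming a Lax pair. We first construct the models that are missing from the list of [6]. We then derive a generalized Cartan matrix from a single conserved charge. This leads to the classification for diagonal cosets (Theorem 1) and for real potentials on general cosets (Theorem 2).

Let $G$ be a compact connected group and $H$ a closed connected subgroup, with complexified Lie algebras $\mathfrak g$ and $\mathfrak h$. The levels are encoded in an invariant form $(\ ,\ )$, which is negative definite on the compact algebra and hence positive on weights. Put $\mathfrak m=\mathfrak h^\perp$. The action is

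$$I=S(g,B,\bar B)-\frac1{2\pi}\int V(g),\tag{1}$$

where $S$ is the vector gauged WZW action as in [2], and $V$ is a smooth function with $V(kgk^{-1})=V(g)$ for $k\in H$. We allow $V$ to be complex unless stated otherwise. Take the gauge $\bar B=0$ and write $A=g^{-1}\partial g+g^{-1}Bg$ and $D=\partial+A$. One constraint is $B=A_{\mathfrak h}$, and the field equations become

$$\bar\partial A=\nabla V(g),\qquad \partial g=gA-A_{\mathfrak h}\,g,\tag{2}$$

where $(\nabla V,u)=\frac{d}{dt}V(ge^{tu})|_{t=0}$. The other constraint, $(\bar\partial g\,g^{-1})_{\mathfrak h}=0$, concerns only $\bar\partial g$. We treat $g,A,\partial A,\dots$ as independent variables.

Give $\partial^nA$ the weight $n+1$. A *conserved density of spin $s$* is a polynomial $P$ in $A,\partial A,\dots$ of weight $s+1$ with two properties. It is invariant under $A\to k^{-1}Ak+k^{-1}\partial k$ for $k(z)\in H$. Also, Eq.(2) implies $\bar\partial P=\partial\Theta$ for some polynomial $\Theta$ whose coefficients are smooth functions of $g$. A *charge* is such a density modulo total derivatives.

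By gauge invariance, $P$ depends only on $A_{\mathfrak m}$ and its covariant derivatives. Hence its variational derivative satisfies

$$X\equiv\frac{\delta P}{\delta A}=C\,\partial^{s-1}A_{\mathfrak m}+O(A^2),\qquad (DX)_{\mathfrak h}=0,\tag{3}$$

where $C\in\mathrm{End}\,\mathfrak m$ commutes with $H$ and $C^T=(-1)^{s-1}C$. We call the charge *nondegenerate* if $C$ is invertible, so that it acts on every elementary field. From now on $s\ge2$.

Expand $V=\sum_R\mathrm{Tr}_R(g\Lambda_R)$ over the irreducible representations of $G$. Conservation says that $(X,\nabla V)$ is a total derivative. Left and right invariant vector fields preserve the span of the matrix elements of each $R$, so this condition splits into

$$X\Lambda_R=\partial Y_R+AY_R-Y_RA_{\mathfrak h},\tag{4}$$

with $Y_R$ a matrix of differential polynomials of weight $s-1$.

If $V$ is $H\times H$ invariant, then $\mathfrak h\Lambda_R=\Lambda_R\mathfrak h=0$. Apply Eq.(4) to the $H$-fixed vectors of $R$. Every $v$ in the image of $\Lambda_R$ then satisfies

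$$\mathfrak hv=0,\qquad Xv=DY\tag{5}$$

for some $R$-valued differential polynomial $Y$ of weight $s-1$.

For $v\in R$ and $\xi\in R^*$, define $\mu(v,\xi)\in\mathfrak g$ by $(\mu(v,\xi),u)=\langle\xi,uv\rangle$. This map is equivariant, and $\mu(v,\xi)\in\mathfrak m$ when $\mathfrak hv=0$. For a potential $V=\langle\bar v,gv\rangle$ with $H$-fixed $v$ and $\bar v$, Eq.(2) gives

$$\bar\partial A=\mu(v,\xi),\qquad D\xi=0,\qquad \xi=g^{-1}\bar v.\tag{6}$$

## $\Phi_{(2,1)}$-deformation at unequal levels and twisted Toda theory

Consider the coset $(SU(2)_{3N}\times SU(2)_N)/SU(2)_{4N}$ with $V=3N\kappa\,\mathrm{Tr}(g_1^{-1}g_2+g_2^{-1}g_1)$. The gauge field is flat, and for $B=\bar B=0$ Eq.(2) reads

$$\bar\partial(g_1^{-1}\partial g_1)=\kappa\,(g_2^{-1}g_1-g_1^{-1}g_2),\qquad 3\,g_1^{-1}\partial g_1+g_2^{-1}\partial g_2=0.\tag{7}$$

This differs from the equation of [2] by the factor 3. We claim that it has an $8\times8$ Lax pair.

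Let $\mathsf L_a$ and $\mathsf R_a$ be left and right multiplication by an imaginary octonion $a$. One has $[\mathsf L_a,\mathsf R_b]=[\mathsf R_a,\mathsf L_b]$, and the operators $\Delta_{a,b}=[\mathsf L_a,\mathsf L_b]+[\mathsf L_a,\mathsf R_b]+[\mathsf R_a,\mathsf R_b]$ span the derivation algebra $\mathfrak g_2$ [11]. With $\vartheta=e^{i\pi/3}$ we have $\vartheta+\bar\vartheta=\vartheta\bar\vartheta=1$, so

$$[\,\mathsf L_a+\vartheta\mathsf R_a\,,\ \mathsf L_b+\bar\vartheta\mathsf R_b\,]=\Delta_{a,b}.\tag{8}$$

The adjoint of $G_2$ occurs once in $\mathbf 7\otimes\mathbf 7$. Hence $\Delta_{a,b}$ is a nonzero constant times $\mu(a,b)$. After this constant is absorbed in $\bar v$, Eq.(6) for $G_2$ acting on $\mathrm{Im}\,\mathbb O$ is equivalent to

$$\big[\,\partial+A+\zeta(\mathsf L_v+\vartheta\mathsf R_v)\,,\ \bar\partial+\zeta^{-1}(\mathsf L_\xi+\bar\vartheta\mathsf R_\xi)\,\big]=0\quad\text{for all }\zeta.\tag{9}$$

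Now write $\mathbb O=\mathbb H\oplus\mathbb He$. The automorphisms commuting with $e\to-e$ are $x+ye\mapsto g_1xg_1^{-1}+(g_2yg_1^{-1})e$. The first $SU(2)$ acts through a triplet and two doublets, and the second through two doublets. So the trace form gives levels in the ratio $6:2$. For $v,\xi\in\mathbb He$, the derivation $\Delta_{v,\xi}$ commutes with $e\to-e$ and lies in this subalgebra. Taking $v=e$ and $\xi$ proportional to $(g_2^{-1}g_1)e$ turns Eq.(9) into a Lax pair for Eq.(7).

To obtain the charges, and further models, we use Kac's description of automorphisms ([12], Theorem 8.6 and Proposition 8.6). Realize the nodes of an affine diagram $X_N^{(r)}$ as vectors $\beta_j$ spanning a Euclidean space. They satisfy a single relation $\sum a_j\beta_j=0$, where the labels $a_j$ are coprime positive integers. Mark some of the nodes. The simple algebra $\mathfrak f$ of type $X_N$ then has a grading

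$$\mathfrak f=\bigoplus_{j\ \mathrm{mod}\ m}\mathfrak f_j,\qquad m=r\sum_{\rm marked}a_j.\tag{10}$$

The Euclidean space is the real weight space of $\mathfrak f_0$, with metric proportional to the Killing form of $\mathfrak f$. The unmarked nodes are the simple roots of $\mathfrak f_0$. The marked nodes are the lowest weights of the irreducible summands of $\mathfrak f_1$.

Take $\mathfrak g=\mathfrak f_0$ with the restricted form, and $H$-fixed vectors $v\in\mathfrak f_1$ and $\bar v\in\mathfrak f_{-1}=\mathfrak f_1^*$. Then $\mu(v,\xi)=[v,\xi]$, and Eq.(6) is the Toda equation

$$[\,\partial+A+\zeta v\,,\ \bar\partial+\zeta^{-1}\xi\,]=0.\tag{11}$$

**Lemma.** *Suppose that $v$ is orthogonal to $\mathfrak gv$ for some invariant Hermitian product on $\mathfrak f_1$. Let $\mathfrak s\subset\mathfrak g$ be the stabilizer of $v$. Then for every $s\equiv\pm1$ mod $m$ there is a conserved density of spin $s$ which is gauge invariant under $\mathfrak s$ and whose $C$ is invertible on $\mathfrak s^\perp$.*

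*Proof.* Let $\dagger$ be the adjoint for a compact form of $\mathfrak f$ which is preserved by the automorphism and contains the compact form of $\mathfrak g$. The summands of $\mathfrak f_1$ are inequivalent. So we may rescale the components of $v$ and $\bar v$ inversely, without changing $V$, until the hypothesis holds for the product $(x^\dagger,y)$. It then says that $[v,v^\dagger]=0$. Thus $v$ is semisimple, $v$ and $v^\dagger$ have the same centralizer $\mathfrak z$, and $\mathfrak f=\mathfrak z\oplus\mathfrak z^\perp$.

We now apply the method of Drinfeld and Sokolov [13]. Since $\mathrm{ad}\,v$ is invertible on $\mathfrak z^\perp$, recursion gives a unique series $y=\sum_{j\ge1}\zeta^{-j}y_j$ of differential polynomials $y_j\in\mathfrak z^\perp\cap\mathfrak f_{-j}$ such that

$$e^{\mathrm{ad}\,y}(\partial+A+\zeta v)=\partial+\zeta v+\sum_{j\ge0}\zeta^{-j}Q_j,\qquad Q_j\in\mathfrak z\cap\mathfrak f_{-j}.\tag{12}$$

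By uniqueness, the $Q_j$ with $j\ge1$ are gauge covariant under $\mathfrak s$. The second operator of Eq.(11) becomes $\bar\partial+\sum\zeta^{-j}\bar Q_j$. The $\mathfrak z^\perp$ part of the zero curvature condition gives $\bar Q_j\in\mathfrak z$ by induction on $j$.

Put $b=v$ if $s\equiv1$, and $b=v^\dagger$ otherwise. As $b$ is central in $\mathfrak z$, we get $\bar\partial(b,Q_s)=\partial(b,\bar Q_s)$. For $A\in\mathfrak s^\perp$, the first order of Eq.(12) is $y=(\zeta\,\mathrm{ad}\,v+\partial)^{-1}A$. The second order is $(b,Q_s)=\frac12(b,[y_s,A])$. Therefore $C=(-1)^{s-1}\,\mathrm{ad}\,b\,(\mathrm{ad}\,v)^{-s}$, which is invertible on $\mathfrak s^\perp$. ∎

The hypothesis holds whenever $\mathfrak f_1$ is the complexification of a real representation $E$ and $v\in E$. If $\bar v$ is also real, so is the potential. In [6], reality was imposed by taking $v$ and $\bar v$ Hermitian as elements of $\mathfrak f$, which forces $m\le2$. The weaker condition admits the following four cases as well, where $n\ge2$.

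| Diagram and marked nodes | Algebra | $E$ | Invariant form, up to scale | Stabilizer of $v$ | $m$ |
|---|---|---|---|---|---|
| $D_{n+1}^{(2)}$, both ends | $u(n)$ | $\mathbb C^n$ | trace on $\mathbb C^n$ | $u(n-1)$ | 4 |
| $A_{2n+1}^{(2)}$, both tips of the fork | $sp(n)\oplus u(1)$ | $\mathbb H^n$ | restricted from $sp(n+1)$ | $sp(n-1)\oplus u(1)$ | 4 |
| $D_4^{(3)}$, short end | $g_2$ | $\mathrm{Im}\,\mathbb O$ | Killing | $su(3)$ | 3 |
| $D_4^{(3)}$, middle | $su(2)\oplus su(2)$ | $\mathbb H$ | levels $3:1$ | $su(2)$ | 6 |

In terms of orthonormal vectors $\epsilon_i$, the first row has roots $\epsilon_i-\epsilon_{i+1}$ and marked nodes $-\epsilon_1$ and $\epsilon_n$. The second has roots $\epsilon_i-\epsilon_{i+1}$ and $2\epsilon_n$ and marked nodes $\pm\epsilon_0-\epsilon_1$, with $u(1)\subset sp(1)$ acting by right multiplication. The last two rows are the models of Eq.(9).

## A Cartan matrix from one conserved charge

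We now show that the Toda structure is unavoidable. Let $\Sigma$ be the set of highest weights of $R^*$, where $R$ runs over the nontrivial representations with $\Lambda_R\ne0$. Write $\lambda^\vee=2\lambda/(\lambda,\lambda)$.

**Proposition.** *Let $V$ be $H\times H$ invariant, with a nondegenerate charge of spin $s\ge2$. Then for each $\lambda\in\Sigma$:*

*(a) $(\alpha,\lambda^\vee)$ is a nonnegative integer for every positive root $\alpha$;*

*(b) $(\lambda',\lambda^\vee)$ is a nonpositive integer for every other $\lambda'\in\Sigma$;*

*(c) the corresponding $\Lambda_R$ has rank one.*

*The same holds for an indefinite form which is nondegenerate on $\mathfrak g$ and on $\mathfrak h$, provided that $\ell\equiv(\lambda,\lambda)\neq0$.*

The proof integrates a classical screening flow, in the sense of [14], to a Bäcklund transformation and then linearizes it. The last step is modelled on the use of Darboux transformations for the potential $\nu(\nu-1)/z^2$, as in [15].

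Put $F(A)=DX$, and let a star subscript denote linearization with respect to $A$. We twice use the following fact. If $Z$ is a polynomial in $\xi,A,\partial A,\dots$ and $DZ=0$ whenever $D\xi=0$, then $Z$ does not depend on $A$. Otherwise the next derivative of $A$ would survive in $DZ$.

*i) Noether's identity*

Let $v$ satisfy Eq.(5) and let $D\xi=0$. Then $\langle\xi,Xv\rangle=\partial\langle\xi,Y\rangle$. Vary this by $\delta A=Du$ and $\delta\xi=-u\xi$, with $u$ of compact support, and integrate over $z$. The Hessian $X_*$ is formally self-adjoint, so

$$DX_*[\mu(v,\xi)]=\mu(Xv,\xi)=D\mu(Y,\xi).$$

The expressions under $D$ have weight $s-1>0$, so they are equal. With the equivariance of $\mu$, this gives

$$X_*[\mu(v,\xi)]=\mu(Y,\xi),\qquad F_*[\mu(v,\xi)]=-\mu(v,X\xi).\tag{13}$$

*ii) Bäcklund transformation*

Fix $\lambda$ and a nonzero $v$ in the image of $\Lambda_R$. Let $\mathcal O\subset R^*$ be the orbit of a highest weight vector under the complexified group. Suppose that $\xi$ is highest for a Borel subalgebra with nilradical $\mathfrak n$. The definition of $\mu$ gives, for all $w\in R$,

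$$\mu(w,\xi)\in-\langle\xi,w\rangle\lambda+\mathfrak n,\qquad \mu(w,\xi)\,\xi=-\ell\,\langle\xi,w\rangle\,\xi.\tag{14}$$

Adjoin to $A,\partial A,\dots$ the variables $\xi\in\mathcal O$ and $\tau$, subject to $D\xi=0$ and $\partial\tau=\langle\xi,v\rangle$. By Eqs.(5) and (14), these relations are preserved by the two variations

$$\delta_t(A,\xi,\tau)=\big(DX,\,-X\xi,\,\langle\xi,Y\rangle\big),\qquad \delta_c(A,\xi,\tau)=\big(\mu(v,\xi),\,\ell\tau\xi,\,\tfrac12\ell\tau^2\big).\tag{15}$$

They commute on $A$ by Eq.(13). On $\xi$, Eqs.(13) and (14) show that both orders give $\ell\langle\xi,Y\rangle\xi-\ell\tau X\xi$. On $\tau$ their commutator is $q=\langle\xi,Y_*[\mu(v,\xi)]\rangle$, and $\partial q=0$ because they commute on $\xi$. So $q$ is independent of $A$, and $\partial q=0$ then says that $q$ is constant on $\mathcal O$. Since $\mathcal O$ is a cone and $q$ is quadratic in $\xi$, we have $q=0$.

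The flow of $\delta_c$ is

$$(A,\xi,\tau)\mapsto\Big(A+\frac{c\,\mu(v,\xi)}{1-c\ell\tau/2},\ \frac{\xi}{(1-c\ell\tau/2)^2},\ \frac{\tau}{1-c\ell\tau/2}\Big).$$

It commutes with $\delta_t$ order by order in $c$, hence for all $c$ by rationality. Letting $c\to\infty$, we obtain

$$\tilde A=A-\frac{2}{\ell\tau}\,\mu(v,\xi),\qquad \delta_t\tilde A=F(\tilde A).\tag{16}$$

*iii) Linearization*

Choose $\xi_0\in\mathcal O$ with $\langle\xi_0,v\rangle=1$, and work on $z>0$. The configuration $(A,\xi,\tau)=(0,\xi_0,z)$ is a fixed point of $\delta_t$, since $X$ and $Y$ have positive weight. Its image is

$$\tilde A=\frac hz,\qquad h=-\frac2\ell\,\mu(v,\xi_0)\in\mathfrak m\cap(\lambda^\vee+\mathfrak n),\qquad F(h/z)=0.\tag{17}$$

A first order perturbation of $(0,\xi_0,z)$ is a triple of functions $(a,\eta,\sigma)$ with $\eta\in\mathfrak g\xi_0$. It obeys the first two equations below, and the third gives its image:

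$$\partial\eta=-a\xi_0,\qquad\partial\sigma=\langle\eta,v\rangle,\qquad \tilde a=a-\frac{2}{\ell z}\,\mu(v,\eta)-\frac{\sigma}{z^2}\,h.\tag{18}$$

By Eqs.(3) and (16), the linearization of $\delta_t$ acts on these triples by $a\mapsto C\partial^sa_{\mathfrak m}$ and $\tilde a\mapsto F_*[\tilde a]$, with $F_*$ taken at $h/z$.

Let $v'\in R'$ be any solution of Eq.(5), possibly $v$ itself. Let $\mathcal F$ be the space of functions $\mu(v',\xi')$ with $(\partial+h/z)\xi'=0$. We claim that *every triple with $\tilde a\in\mathcal F$ is polynomial in $z$.*

The space $\mathcal F$ is finite dimensional and invariant under dilations of $z$. It is also invariant under $F_*$, by Eq.(13) and because $DX=0$ at $h/z$. For given $\tilde a$, Eq.(18) is a linear system of ordinary differential equations for $\eta$ and $\sigma$. Hence the functions $a$ for which $\tilde a\in\mathcal F$ form a finite dimensional space $\mathcal W$, invariant under $C\partial^s$. They take values in $\mathfrak m$, as all other terms of the last equation in (18) do.

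Eq.(18) is preserved when $(a,\eta,\sigma,\tilde a)$ is replaced by $(ta(tz),\eta(tz),t^{-1}\sigma(tz),t\tilde a(tz))$. So dilations act on $\mathcal W$, and they conjugate $C\partial^s$ into $t^s$ times itself. Thus $C\partial^s$ is nilpotent on $\mathcal W$. Since $C$ is invertible, $a$ is a polynomial, and then so are $\eta$ and $\sigma$. This proves the claim.

*iv) The Cartan integers*

For $u\in\mathfrak g$ we have $\langle u\xi_0,v\rangle=\frac\ell2(h,u)$ and $hu\xi_0=([h,u]+2u)\xi_0$. This gives the first of the following identities for $\eta\in\mathfrak g\xi_0$. The second is the derivative of the last equation of (14) along $\eta$.

$$\langle h\eta,v\rangle=2\langle\eta,v\rangle,\qquad -\frac2\ell\,\mu(v,\eta)\,\xi_0=(2-h)\eta+2\langle\eta,v\rangle\xi_0.\tag{19}$$

Let $\alpha$ be a positive root with $\nu=(\alpha,\lambda^\vee)\ne0$. Then $\lambda-\alpha$ is a weight of $\mathfrak g\xi_0$, and $h$ acts triangularly on this space. So there is a nonzero $\eta_0\in\mathfrak g\xi_0$ with $h\eta_0=(2-\nu)\eta_0$. By Eq.(19), $\langle\eta_0,v\rangle=0$, and

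$$\eta=z^\nu\eta_0,\qquad\sigma=0,\qquad a=\frac{2}{\ell z}\,\mu(v,\eta)$$

solves Eq.(18) with $\tilde a=0$. Therefore $z^\nu$ is a polynomial, which proves (a).

Next take $\lambda'\in\Sigma$, possibly equal to $\lambda$, and a nonzero $v'$ in the image of $\Lambda_{R'}$. For a generic Borel subalgebra, the highest vectors can be normalized by $\langle\xi_0,v\rangle=\langle\xi_0',v'\rangle=1$. With $n=(\lambda',\lambda^\vee)$, the function $\tilde a=z^{-n}\mu(v',\xi_0')$ belongs to $\mathcal F$. It is nonzero by Eq.(14). Solve Eq.(18) for this $\tilde a$. The solution is polynomial, so $n$ is an integer and $n\le2$.

The residue of $\tilde a$ at $z=0$ is $-\frac2\ell\mu(v,\eta(0))-\langle\eta(0),v\rangle h$. By Eq.(19) and $(h,h)=4/\ell$, it is orthogonal to $h$. But $(h,\mu(v',\xi_0'))=-n$, so $n\ne1$.

If $n=2$, then $\mu(v',\xi_0')=-\sigma(0)h$. Eq.(14) makes $\lambda'$ proportional to $\lambda$, so $\lambda'=\lambda$ and $\mu(v',\xi_0')=\mu(v,\xi_0)$. As the Borel subalgebra is generic, the functions $\langle\xi,v'\rangle$ and $\langle\xi,v\rangle$ have the same logarithmic derivatives on $\mathcal O$. Since $\mathcal O$ spans $R^*$, $v'$ is a multiple of $v$. This proves (b) and (c). ∎

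For a definite form, the Proposition says that the simple roots of $\mathfrak g$ and the vectors $-\lambda$, $\lambda\in\Sigma$, define a generalized Cartan matrix. They are finite in number, since their mutual products are nonpositive. Their Gram matrix is positive semidefinite, so each connected component is of finite or affine type ([12], Chapter 4). Marking the nodes $-\lambda$ exhibits the model as a non-abelian Toda theory.

## Integrable deformations of the diagonal cosets

For diagonal cosets, neither nondegeneracy nor $H\times H$ invariance has to be assumed.

**Theorem 1.** *Let $K$ be compact, simple and simply connected, and let $k_1\ge k_2>0$. Let $V(g_1,g_2)$ be any nonconstant smooth function invariant under simultaneous conjugation. The model $(K_{k_1}\times K_{k_2})/K_{k_1+k_2}$ has a nonzero charge of some spin $s\ge2$ if and only if $V=c_0+c\,\chi(g_2^{-1}g_1)$, where, up to an automorphism of $K$, one of the following holds.*

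*1. $k_1=k_2$, and $\chi$ is the character of the defining representation of $Sp(n)$, $n\geq1$, or of the vector representation of $Spin(n)$, $n=3$ or $n\ge5$.*

*2. $k_1=3k_2$, $K=SU(2)$, and $\chi$ is the doublet character.*

*3. $k_1=2k_2$, $K=SU(3)$, and $\chi$ is the triplet character.*

*Up to normalization there is exactly one charge for each odd $s$ in case 1, and one for each $s\equiv\pm1$ mod 6 in cases 2 and 3. There are no others.*

The two models of [2] are $Sp(1)$ and $Spin(3)$ in case 1. The potential of case 3 is never real.

*Proof.* Case 1 comes from the gradings with $m=2$ of the Grassmannians $Sp(2n)/Sp(n)^2$ and $SO(2n)/SO(n)^2$. Case 2 is the last row of the table. Case 3 comes from marking the middle node of $E_6^{(2)}$. This leaves two copies of $A_2$, with squared root lengths in the ratio $2:1$, and gives $m=6$. In all three cases $\mathfrak f_1$ is a matrix algebra and $v$ is its identity element, which is orthogonal to the traceless matrices $\mathfrak gv$. The Lemma supplies the listed charges.

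For the converse, let $P$ be a nonzero charge. Here $\mathfrak m=\{(x/k_1,-x/k_2)\}$ is the adjoint representation of $H$, and it generates $\mathfrak g$. We use the plane wave expansion familiar from [16]. Put $A=\sum_jx_je^{p_jz}$ with $x_j\in\mathfrak m$. For a set of indices $I$, let $p_I=\sum_{j\in I}p_j$. Let $P_I,X_I,Y_I$ be the coefficients of $e^{p_Iz}$ which are linear in each $x_j$, $j\in I$. They are polynomials in the $p_j$. Eqs.(3) and (4) become

$$X_I\Lambda_R=p_IY_I+\sum_{j\in I}x_jY_{I\setminus j},\qquad p_I(X_I)_{\mathfrak h}=-\sum_{j\in I}[x_j,X_{I\setminus j}]_{\mathfrak h}.\tag{20}$$

When $p_I=0$, the definition of $X$ gives $(x_j,X_{I\setminus j})=P_I$ for every $j\in I$.

Fix a nontrivial $R$ with $\Lambda=\Lambda_R\neq0$, and write $\langle\!\langle M\rangle\!\rangle=\mathrm{Tr}(\Lambda^\dagger M\Lambda)$. Since $\Lambda$ commutes with $H$, we have $\langle\!\langle u\rangle\!\rangle=0$ for $u\in\mathfrak g$ and $\langle\!\langle xy\rangle\!\rangle=\gamma\,(x,y)$ for $x,y\in\mathfrak m$. Here $\gamma\ne0$, for otherwise $\mathfrak m\Lambda=0$ and hence $\mathfrak g\Lambda=0$.

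*i) The charge is nondegenerate*

Let $n$ be the least size of $I$ for which $P_I$ does not vanish identically on $p_I=0$. Such an $n$ exists. Otherwise $X$ would vanish for $A\in\mathfrak m$, hence for all $A$ by gauge invariance, and $P$ would be a total derivative.

By Eq.(20), $X_I=Y_I=0$ for $|I|<n-1$. For $|I|=n-1$ we get $X_I\in\mathfrak m$ and $Y_I=X_I\Lambda/p_I$. For $|I|=n$ and $p_I=0$, the trace of the first equation with $\Lambda^\dagger$ gives

$$\gamma\,P_I\sum_{j\in I}\frac1{p_j}=0.\tag{21}$$

The sum vanishes identically on $p_I=0$ only for $n=2$. Thus $C\ne0$. By Schur's lemma we may take $C=1$, and then $s$ is odd. The same argument, applied to a difference, shows that each spin carries at most one charge.

*ii) The potential depends on one group element*

We now have $X_j=p_j^{s-1}x_j$ and $Y_j=p_j^{s-2}x_j\Lambda_R$ for every $R$. At $p_1=-p_2=1$, Eq.(20) gives

$$(X_{12}+[x_1,x_2])\Lambda_R=0,\qquad (X_{12})_{\mathfrak h}=\lim\frac{p_1^{s-1}-p_2^{s-1}}{p_1+p_2}\,[x_1,x_2]_{\mathfrak h}=(s-1)[x_1,x_2]_{\mathfrak h}.\tag{22}$$

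So one element, with $\mathfrak h$ component $s[x_1,x_2]_{\mathfrak h}$, annihilates all the $\Lambda_R$. This component is nonzero for generic $x_1,x_2$. The common annihilator is therefore a nonzero proper subalgebra of $\mathfrak g$, stable under $H$. The only such subalgebras are $\mathfrak h$ and the two factors. Hence $V$ is a class function $f$ of $g_2^{-1}g_1$, of $g_1$, or of $g_2$.

For $V=f(q)$ with $q=g_2^{-1}g_1$, Eq.(2) gives

$$k_1\bar\partial A_1=\nabla f(q)=-k_2\bar\partial A_2,\qquad\partial q=qA_1-A_2q,\tag{23}$$

where $\nabla$ now refers to the level one form on $K$. Let $f$ contain the character of highest weight $\omega\neq0$. Then $\lambda=(\omega^*,\omega)$, where the star denotes the dual representation, and $\ell=|\omega|^2(1/k_1+1/k_2)$. Let $\alpha$ be a positive root of $K$ with $(\alpha,\omega)\ne0$. Apply part (a) of the Proposition to $\alpha^*$ in the first factor and $\alpha$ in the second. It shows that

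$$\frac{k_2}{k_1+k_2}\,(\alpha,\omega^\vee)\quad\text{and}\quad\frac{k_1}{k_1+k_2}\,(\alpha,\omega^\vee)\quad\text{are positive integers.}\tag{24}$$

Suppose instead that $V=f(g_1)$. Put $B=(k_1A_1+k_2A_2)/(k_1+k_2)$ and $k_3=-k_1-k_2$. Then $(A_1,B,g_1)$ obey Eq.(23) in place of $(A_1,A_2,q)$, with levels $(k_1,k_3)$. After averaging $\Theta$ over $g_2$, we may regard $P$ as a nondegenerate charge of that model. Since $k_1+k_3\ne0$, the indefinite version of the Proposition applies. But for the levels $(k_1,k_3)$, the two numbers in Eq.(24) have opposite signs. This excludes $V=f(g_1)$, and $V=f(g_2)$ is excluded in the same way.

*iii) The list*

Any two nonzero dominant weights of $K$ have a positive product. By part (b), $f$ therefore contains only one nontrivial character. Write $\omega=\sum n_i\varpi_i$ in fundamental weights. Let $d_i=2|\varpi_i|^2/|\alpha_i|^2$ be the diagonal entries of the inverse Cartan matrix. If $n_i>0$, Eq.(24) implies

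$$2\le(\alpha_i,\omega^\vee)=\frac{n_i|\alpha_i|^2}{|\omega|^2}\le\frac{2}{n_id_i}.\tag{25}$$

The last inequality is strict unless $\omega=n_i\varpi_i$.

From the tables [17], $d_i=1$ only for the defining representation of $Sp(n)$, $n\ge2$, and the vector representation of $Spin(n)$, $n\ge5$, up to automorphisms. There $\omega=\varpi_i$ and $(\alpha_i,\omega^\vee)=2$, so $k_1=k_2$.

The only entries below 1 are $d_i=(n-1)/n$, at the ends of the diagram of $SU(n)$. For $n\ge3$, Eq.(25) leaves the adjoint and the two defining representations. The adjoint has $(\alpha_i,\omega^\vee)=1$ and is excluded. A defining representation has $(\alpha_i,\omega^\vee)=2+2/(n-1)$. This is an integer only for $n=3$, and $3=2+1$ gives case 3.

For $SU(2)$, Eq.(25) leaves the triplet and the doublet. The triplet has $(\alpha,\omega^\vee)=2$, so $k_1=k_2$. The doublet has $(\alpha,\omega^\vee)=4$, which splits as $2+2$ or $3+1$. This completes the list.

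*iv) The spins*

It remains to exclude multiples of 3 when $k_1\ne k_2$. Take $I=\{1,2,3\}$ and $p_j=e^{2\pi ij/3}$, so that $\sum p_j=\sum1/p_j=0$. Eliminate $Y_{jk}$ from Eq.(20), use $\mathfrak h\Lambda=0$, and take the trace with $\Lambda^\dagger$. Summing over permutations $ijk$ of $123$, we find

$$\sum_{ijk}\langle\!\langle x_ix_jx_k\rangle\!\rangle\,\frac{p_k^{\,s-2}}{p_i}=\gamma\,P_{123}\sum_i\frac1{p_i}=0.\tag{26}$$

Let the $x_j$ come from a standard basis of an $su(2)$ subalgebra of the Lie algebra of $K$. Invariance gives $\langle\!\langle x_ix_jx_k\rangle\!\rangle=\gamma'\epsilon_{ijk}$. Here $2\gamma'=\gamma\,(x_1,[x_2,x_3])$ is a nonzero multiple of $k_1^{-2}-k_2^{-2}$. If 3 divides $s$, the left side of Eq.(26) equals $3\gamma'(p_2-p_1)\neq0$, a contradiction. ∎

## Real deformations of general cosets

We finally show that the table contains everything that has to be added to the list of [6].

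**Theorem 2.** *Let $V$ be a real, smooth, $H\times H$ invariant potential on $G$. The following are equivalent.*

*(A) There is a nondegenerate charge of some spin $s\ge2$.*

*(B) There are nondegenerate charges of infinitely many spins.*

*(C) There is an orthogonal decomposition into ideals $\mathfrak g=\mathfrak g^0\oplus\mathfrak g^1\oplus\dots\oplus\mathfrak g^p$ such that*

$$V=c_0+\sum_{i=1}^p\langle\bar v_i,gv_i\rangle.\tag{27}$$

*Here $v_i$ and $\bar v_i$ are $H$-fixed vectors of a real orthogonal representation $E_i$ on which only $\mathfrak g^i$ acts. Each $\mathfrak g^i$, with $E_i$ and the invariant form, is of one of two kinds. Either it is a row of the table, or it is the isotropy algebra of an irreducible symmetric space of compact type, with its isotropy representation and a form proportional to the Killing form of the isometry algebra.*

Group manifolds count as symmetric spaces here. They give the homogeneous sine-Gordon theories.

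*Proof.* Assume (C) and take $s\equiv1$ mod 12. Every summand has $m\in\{1,2,3,4,6\}$, so the Lemma gives it a density of spin $s$. Let $\mathfrak s\supset\mathfrak h$ be the common stabilizer of the $v_i$, and let $J$ be the component of $A$ in $\mathfrak s\cap\mathfrak m$. Since $\bar\partial A_{\mathfrak s}=0$, the density $(J,(\partial+\mathrm{ad}A_{\mathfrak h})^{s-1}J)$ is also conserved. The sum of all these densities is nondegenerate. This proves (B), and (B) implies (A).

Assume (A). Let $\Gamma$ be a connected component of the diagram given by the Proposition, containing a marked node $-\lambda$. As $V$ is real, $\lambda^*\in\Sigma$. The lowest weight of $R^*$ is $-\lambda^*$, so

$$(-\lambda)+(-\lambda^*)+\sum_ic_i\alpha_i=0,\qquad c_i\in\mathbb Z_{\ge0}.\tag{28}$$

The roots which occur belong to simple ideals acting nontrivially on $R$, so they are nodes of $\Gamma$. Hence $-\lambda^*$ lies in the span of $\Gamma$ and is one of its nodes. The nodes of $\Gamma$ are thus dependent, so $\Gamma$ is affine, and Eq.(28) is a positive integer multiple of $\sum a_j\beta_j=0$. It follows that $-\lambda$ and $-\lambda^*$ are the only marked nodes of $\Gamma$, and that

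$$\sum_{\rm marked}a_j=1\ \text{or}\ 2.\tag{29}$$

The span of $\Gamma$, with the simple ideals belonging to its unmarked nodes, is an ideal $\mathfrak g^i$. Different components give orthogonal ideals, and we take $\mathfrak g^0$ to be their orthogonal complement.

The part $V_\Gamma$ of the potential is real. Its left translates span a real representation $E$. By part (c), the complexification of $E$ contains each marked representation once. Let $\bar v$ be $V_\Gamma$ itself and let $v$ be evaluation at the identity. Then $V_\Gamma=\langle\bar v,gv\rangle$ with real $H$-fixed vectors, which gives Eq.(27).

Let $\Gamma$ have type $X_N^{(r)}$. If $m\le2$ in Eq.(10), we have a symmetric space. By Eq.(29), this covers $r=1$, and also $r=2$ with a single marked node of label 1. We read the remaining possibilities from the tables of twisted diagrams in [12].

*i) One marked node of label 1, with $r=3$.* It is an end of $D_4^{(3)}$. The short end gives the $\mathbf 7$ of $G_2$. The long end gives the $\mathbf{10}$ of $SU(3)$, which is not self-dual.

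*ii) One marked node of label 2.* Here $\lambda=\lambda^*$, and the representation must be of real type. A self-dual representation with $2\lambda=\sum c_i\alpha_i$ is of real type exactly when $\sum c_i$ is even [17]. Since the $c_i$ are now the other labels, the sum of all labels must be even. The twisted diagrams with a label 2 are $A_{2l}^{(2)}$, $A_{2l-1}^{(2)}$, $E_6^{(2)}$ and $D_4^{(3)}$. Their sums are $2l+1$, $2l-1$, $9$ and $4$. Only the middle node of $D_4^{(3)}$ remains.

*iii) Two marked nodes of label 1.* Being dual to each other, they have equal length, and every connected piece of the unmarked diagram is joined to both. The diagram $A_{2l}^{(2)}$ has only one label 1. In $E_6^{(2)}$ and $D_4^{(3)}$, the two nodes of label 1 differ in length. In $A_{2l-1}^{(2)}$, equal length selects the tips of the fork. In the chain $D_{l+1}^{(2)}$, the condition on the unmarked pieces selects the two ends.

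These are exactly the four rows of the table. ∎

We have found that the two deformations of [2] are the only ones of their coset with a higher charge, and that exactly one more appears when the levels are allowed to differ. Its spins $1,5,7,11,\dots$ follow the pattern known for the $\Phi_{(2,1)}$ perturbation of a generic minimal model [1], which the equal-level model does not reproduce. All statements here are classical and concern the polynomial charges defined after Eq.(2). They do not restrict quantum integrability at small levels, such as $k_2=1$. Two questions remain open: whether nondegeneracy can be dropped from Theorem 2 for indecomposable models without flat directions, and at which levels the four kinds of models in the table stay integrable after quantization.
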